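# Frequency locking under slow modulation across the gluing bifurcation: resonances of positive total measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study entrainment of an oscillator whose parameter is slowly and periodically swept across a symmetric homoclinic (gluing) bifurcation. Zaks and Pikovsky found that the main resonance region of such an oscillator becomes exponentially thin as the driving frequency $\omega$ tends to zero, and concluded that slow driving practically cannot lock it. We prove that the higher resonances reverse this conclusion: stable locked states occupy a fraction of the frequency axis that stays bounded away from zero as $\omega\to0$. We obtain explicit lower bounds for the widths of individual Arnold tongues and for their total measure. The results hold for smooth flows of any dimension, for saddles and saddle-foci, and for general waveforms.

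**Keywords:** synchronization; homoclinic bifurcation; Arnold tongues; slow modulation.

## 1. Introduction

A periodic force entrains an oscillator by correcting its phase [1]. A very slow force usually does this poorly. The oscillator completes many cycles during one period of the force, the accumulated phase hardly depends on the initial one, and the resonance regions are narrow. Wide regions are known when the modulation stops the oscillations for a part of each period [2,3]. Near a gluing bifurcation this does not happen: a stable cycle exists on both sides of the critical parameter value.

Motivated by spin-torque oscillators, Zaks and Pikovsky [4] described forcing near the gluing bifurcation by a model return mapping and computed the bifurcations of its fixed points. With $\mu$ the distance from the bifurcation and $B$ the forcing amplitude, their stability region shrinks onto the line $B=|\mu|$ exponentially fast in $1/\omega$. They inferred that locking is virtually absent at low frequencies.

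Mappings of this kind go back to Afraimovich and Shilnikov [5]. They have been studied for the forced homoclinic figure-eight [6] and for forced heteroclinic cycles [7,8]. For related circle maps with strong logarithmic singularities, chaos occurs on a parameter set of positive measure [9]. To our knowledge, these works do not estimate the total measure of locked frequencies under slow forcing. Closest in spirit is the Hamiltonian result of Neishtadt, Sidorenko and Treschev [10], extended in [11]: slow separatrix crossings create many small stability islands whose total area is not small. We borrow their idea of adding up many small regions. In our dissipative problem the regions lie in the parameter space, and one must sum over subharmonics of unbounded order.

Heuristically, the mechanism is as follows. Let $L=\log(1/\omega)$. When the parameter crosses its critical value, one cycle of the oscillator lasts a time of order $L$. The cycle closest to the crossing is further delayed, by an amount that depends logarithmically on its timing. Each crossing therefore corrects the phase by about $1/L$ of a cycle. Locked states that repeat after $q$ periods of the force then occupy a fraction of roughly $L^{-1}\log(L/q)$, and the sum over $q\lesssim L$ is of order one.

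The paper is organized as follows. Sect. 2 describes the systems and states the result. In Sect. 3 we derive the return mapping from the flow and reduce a regularized version of it to a circle map. In Sect. 4 we show that most periodic orbits of this map are evenly spaced. In Sect. 5 we estimate the widths of the tongues and add them up. Sect. 6 discusses the consequences for the spin-torque oscillator.

## 2. Modulated gluing bifurcation: governing equations

Consider a $C^\infty$ family $\dot X=F(X,\mu)$ in a phase space of finite dimension, with the following properties.

- **(A1)** The family commutes with a smooth involution $\mathcal S$. A point $O=\mathcal SO$ is an equilibrium for all small $\mu$.
- **(A2)** At $\mu=0$ the Jacobian at $O$ has one eigenvalue $\lambda>0$. All other eigenvalues, real or complex, have real parts below $-\lambda$.
- **(A3)** At $\mu=0$ the two separatrices of $O$ are interchanged by $\mathcal S$ and are homoclinic to $O$. They split with nonzero velocity as $\mu$ varies.

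The modulated system is

$$\dot X=F(X,m(\theta)),\qquad \dot\theta=\omega, \tag{1}$$

where $m$ is $2\pi$-periodic. We take $m$ from a fixed bounded set of $C^\infty$ functions and require $\max|m|\le z_0$. The small constant $z_0$ depends only on $F$ and on this set. The zeros $\theta^*_1,\dots,\theta^*_k$ of $m$ are assumed simple. The harmonic signal $m=-\mu+B\sin\theta$ has $k=2$ for $B>|\mu|$ and $k=0$ for $B<|\mu|$.

We consider orbits in a fixed thin neighborhood of the two loops, specified in Sect. 3. A *locked state of type $(Q,q)$* is an exponentially stable solution that passes the saddle $Q$ times during $q$ periods of the force and then repeats itself, possibly up to $\mathcal S$. The fixed points studied in [4] have $Q=q=1$.

Let $\Phi_P(\omega_0)$ be the fraction of frequencies $\omega\in[\omega_0,2\omega_0]$ for which there is a locked state with $q\le P$. Put $L=\log(1/\omega_0)$, and let $\varphi$ be Euler's totient function.

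**Theorem.** *(a) Let $k>0$. For every $\varepsilon\in(0,1)$ there is $\delta\in(0,1)$ such that, for all sufficiently small $\omega_0$ and all integers $1\le P\le\delta L$,*

$$\Phi_P(\omega_0)\ \ge\ \frac{1-\varepsilon}{L}\sum_{q=1}^{P}\frac{\varphi(q)}{q}\,\log\frac Lq . \tag{2}$$

*In particular,*

$$\liminf_{\omega_0\to0}\ \Phi_{\lfloor\delta L\rfloor}(\omega_0)\ \ge\ \frac{1-\varepsilon}{2}\,\delta\log\frac1\delta\ >\ 0. \tag{3}$$

*(b) Let $k=0$. Then $\Phi_P(\omega_0)\le C\omega_0\log(2P)$ for all small $\omega_0$ and $1\le P\le1/\omega_0$.*

Part (a) is the main result. Part (b) is an estimate of the usual averaging type, which shows that the crossings cause the effect.

In the proof we fix $z_0$ and $m$, and then choose, in this order, a small $\varepsilon$, a large number $K$, a small $\delta$ and a small $\omega_0$. The constants $C,c>0$ and those implied by $O(\cdot)$ and $\asymp$ do not depend on the last four choices. Constants that multiply powers of $z_0$ are also uniform over the bounded set of waveforms. The symbol $o(1)$ refers to $\omega_0\to0$, uniformly in $\omega\in[\omega_0,2\omega_0]$ and in the other variables.

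## 3. Return mapping under slow modulation

### 3.1. Passage near the saddle

Choose local coordinates in which $\mathcal S$ is linear, with a scalar unstable coordinate $x$ and a stable vector $z$. Use an $\mathcal S$-invariant Lyapunov norm for $z$.

The set $X=O$ is normally hyperbolic for system (1) extended by $\dot\omega=0$. For small $\omega$, its local stable and unstable manifolds have any prescribed finite smoothness, also in $\theta$ and $\omega$ [12]. They are symmetric by uniqueness. We straighten them, rescale a small neighborhood of $O$ to the box $|x|,|z|\le1$, and take $\log|x|$ as the new time $\sigma$, up to a shift. The equations become

$$\frac{dx}{d\sigma}=x,\qquad \frac{dz}{d\sigma}=Gz,\qquad \frac{dt}{d\sigma}=b .$$

Here $G$ and $b\asymp1$ are $C^3$ functions of $(x,z,\theta,\omega)$. By (A2), $\langle Gz,z\rangle\le-\nu_1|z|^2$ with $\nu_1>1$. Also $b(0,0,\theta,0)=1/\lambda(\theta)$, where $\lambda(\theta)$ is the unstable eigenvalue at $\mu=m(\theta)$.

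The Poincaré section is $\{x=1,\ |z|\le z_0\}$, and we identify the face $x=-1$ with $x=1$ by means of $\mathcal S$. The orbits considered in the Theorem are those that keep returning to this section.

An orbit leaving the section at $(\theta,z)$ re-enters the box through $|z|=1$, with $x=Y(\theta,z,\omega)$. The entry point and the flight time are smooth functions. By (A3),

$$Y=M(m(\theta))+O(|z|+\omega),\qquad M(0)=0,\quad M'(0)\ne0. \tag{4}$$

Inside the box, $x=\pm e^{\sigma-s}$ for $0\le\sigma\le s$, where $s=-\log|Y|$ and $\pm$ is the sign of $Y$. The return mapping thus has the form

$$\theta\mapsto\theta+\omega\,\tau^\pm(s,\theta,z,\omega),\qquad z\mapsto Z^\pm(s,\theta,z,\omega). \tag{5}$$

In the next lemma $s$ is an independent variable. Fix $\nu$ with $1<\nu<\min(\nu_1,2)$.

**Lemma 1.** *For $1\le s\le L$ we have $\tau^\pm\asymp s$. Every partial derivative $\partial^j$ of order $j\le2$ satisfies $|\partial^jZ^\pm|\le Ce^{-\nu s}$ and $|\partial^j\tau^\pm|\le Cs^N$ with a fixed $N$. Moreover,*

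$$\partial_s\tau^\pm=\frac1{\lambda(\theta)}+O(e^{-s}+\omega s),\qquad |\partial_s^2\tau^\pm|\le C. \tag{6}$$

*Proof.* Let $(\mathbf z(\sigma),t(\sigma))$ be the solution in the box, with $t$ counted from the departure from the section. Then $|\mathbf z|\le e^{-\nu_1\sigma}$ and $t\asymp1+\sigma$.

Let $(u,v)$ be a first or second derivative of $(\mathbf z,t)$ with respect to $(s,\theta,z,\omega)$, at fixed $\sigma$. It satisfies

$$u'=Gu+(G_zu+\omega G_\theta v)\mathbf z+f_1,\qquad v'=b_zu+\omega b_\theta v+f_2 .$$

The terms $f_1,f_2$ involve only derivatives of lower order. Every term of $f_1$ contains a factor $\mathbf z$ or a derivative of $\mathbf z$. For $w=e^{\nu_1\sigma}|u|+|v|$ we get

$$w'\le C(e^{-\nu_1\sigma}+\omega)\,w+f,\qquad f=e^{\nu_1\sigma}|f_1|+|f_2| .$$

The coefficient of $w$ has a bounded integral over $[0,s]$. By Gronwall's inequality and induction on the order, $w$ grows at most polynomially in $\sigma$. For derivatives with respect to $s$ alone, $w(0)=0$ and $f\le Ce^{\sigma-s}$, so $w\le Ce^{\sigma-s}$.

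Evaluating at $\sigma=s$, and using the equations to differentiate the endpoint, gives all claims except the first one in (6). For that claim, take $(u,v)=\partial_s(\mathbf z,t)$ and write

$$\partial_s\tau^\pm=b|_{\sigma=s}+\int_0^s(-xb_x+b_zu+\omega b_\theta v)\,d\sigma .$$

The last two terms of the integrand contribute $O(e^{-s}+\omega)$. In the other terms, replace the arguments $(\mathbf z,\theta+\omega t,\omega)$ by $(0,\theta,0)$, with an error $O(e^{-s}+\omega s)$. The integrand is then a total derivative, and we are left with $b(\pm e^{-s},0,\theta,0)=1/\lambda(\theta)+O(e^{-s})$. ∎

Integration of (6) gives $\tau^\pm=s/\lambda(\theta)+O(1)$.

The model mapping of [4], written at the exit from the saddle region, is the case

$$Y=-\mu+B\sin\theta+z,\qquad \tau^\pm=\tau_{\rm g}+s/\lambda,\qquad Z^\pm=\pm e^{-\nu s}.$$

It satisfies (4) and Lemma 1, so the Theorem also holds for that mapping with any saddle index above one.

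### 3.2. Regularized mapping and its invariant curve

Mapping (5) is singular at $Y=0$. We modify it in the layer $|Y|<\rho$, where

$$K\omega_0\le\rho\le L^2\omega_0 .$$

The orbits constructed in Sect. 5 avoid this layer and are therefore true orbits.

Take a smooth function $H$ with $H(y)=|y|$ for $|y|\ge1$ and $\frac12\le H\le1$ otherwise. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$. Put

$$\eta=\rho H(Y/\rho),\qquad s=-\log\eta,\qquad (\tau,Z)=\chi\,(\tau^+,Z^+)+(1-\chi)(\tau^-,Z^-),$$

with $\chi=\chi(Y/\rho)$. Then $\eta\asymp|Y|+\rho$ and $\eta\le Cz_0$. Lemma 1 and the bound $\tau^+-\tau^-=O(1)$ give, for derivatives in $(\theta,z,\omega)$,

$$|\partial^j\tau|\le C\eta^{-j}\quad(j=1,2),\qquad |\partial^jZ|\le C\eta^{\nu-j}\quad(j=0,1,2). \tag{7}$$

Hence the mapping $(\theta,z)\mapsto(\theta+\omega\tau,Z)$ sends the strip $|z|\le z_0$ into itself. Its Jacobian differs from $\mathrm{diag}(1,0)$ by at most $C/K+Cz_0^{\nu-1}$.

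We apply the annulus principle, or graph transform theorem [5,12]. It states that a $C^2$ mapping of the strip into itself, with Jacobian sufficiently close to $\mathrm{diag}(1,0)$, has an invariant $C^2$ curve $z=\zeta(\theta)$ with $|\zeta'|\le1$. The curve attracts the strip exponentially and is $C^1$ in the parameters. On this curve the dynamics is a circle diffeomorphism

$$h(\theta)=\theta+\omega T(\theta),\qquad T(\theta)=\tau(\theta,\zeta(\theta),\omega).$$

Let $d(\theta)$ be $\rho$ plus the distance from $\theta$ to the nearest zero of $m$. Let $U$ be the $L^2\omega_0$-neighborhood of the zeros. For $k=0$, put $d=1$ and $U=\emptyset$.

**Lemma 2.**

1. *$|T'|\le C/d$ and $|T''|\le C/d^2$. Hence $|(\log h')'|\le V:=C\omega_0/d^2$, and $\int_0^{2\pi}V\,d\theta\le C\omega_0/\rho$.*
2. *$c\le T\le CL$ everywhere, and $T=(1+o(1))L/\lambda$ in $U$. On any step $[\theta,h(\theta)]$, $T$ changes by a factor $1+o(1)$.*
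3. *$\partial_\omega h=(1+o(1))T$.*
4. *There is $C_1$ such that $|Y|>\rho$ on the curve wherever the distance to the zeros is at least $C_1\rho$. At such points of $U$,*
$$T'(\theta)=-\frac{1+O(1/K)}{\lambda\,(\theta-\theta_i^*)} .$$
5. *$\int_0^{2\pi}d\theta/T\to A:=\int_0^{2\pi}d\theta/T_0$. Here $T_0(\theta)$ is the time between consecutive passages near $O$ on the stable cycle of the autonomous system with $\mu=m(\theta)$.*

*Proof.* Evaluate $\eta$ on the curve. It is Lipschitz in $\theta$, and $T\le C\log(1/\eta)\le CL$. Thus $\eta(h(\theta))=\eta(\theta)+O(\omega_0L)$. The invariance equation

$$\zeta(h(\theta))=Z(\theta,\zeta(\theta),\omega) \tag{8}$$

and its derivative give $|\zeta'(h(\theta))|\le C\eta(\theta)^{\nu-1}$ and

$$|\zeta|\le C(\eta+\omega_0L)^\nu,\qquad|\zeta'|\le C(\eta+\omega_0L)^{\nu-1}. \tag{9}$$

In particular, $|\zeta|\le Cz_0^{\nu-1}\eta+o(\omega_0)$. By (4), $\eta\asymp|m|+\rho\asymp d$. This gives the first assertion of item 4.

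Put $R=\sup\eta|\zeta''|$. Differentiating (8) twice, and using (7) and $\omega\le\eta$, we get

$$|\zeta''(h(\theta))|\le C\eta(\theta)^{\nu-2}(1+R).$$

Multiplication by $\eta(h(\theta))$ yields $R\le C(z_0^{\nu-1}+\omega_0^{\nu-1}L)(1+R)$. So $R\le1$, and item 1 follows from (7).

In $U$ we have $s=L+O(\log L)$, so $T=(1+o(1))L/\lambda$. A step that is not contained in $U$ stays at distance at least $L^2\omega_0/2$ from the zeros. On such a step $T$ changes by $O(1/L)$. This proves item 2.

Differentiating (8) in $\omega$ gives

$$|\zeta_\omega(h(\theta))|\le C\eta^{\nu-1}\big(\log(1/\eta)+|\zeta_\omega(\theta)|\big).$$

Hence $\zeta_\omega$ is bounded and $\partial_\omega h=T+O(\omega_0/d)$. The error is $O(1)$ in $U$ and $o(1)$ outside, which proves item 3.

In $U$, (9) gives $\zeta=o(\omega_0)$ and $\zeta'=o(1)$. Along the curve, therefore,

$$Y=\kappa_i(\theta-\theta_i^*)+O(\omega_0),\qquad dY/d\theta=\kappa_i+o(1),$$

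where $\kappa_i=M'(0)m'(\theta^*_i)\neq0$. Outside the layer, $T'=-\partial_s\tau^\pm\,Y^{-1}\,dY/d\theta+O(L^N)$. Together with (6), this completes item 4.

Finally, $\zeta(h(\theta))-\zeta(\theta)\to0$. By (8), every limit point of $\zeta(\theta)$ is a fixed point of the autonomous return mapping, which is a contraction in $z$. Thus $T\to T_0$ wherever $m\ne0$, and item 5 follows by bounded convergence. ∎

## 4. Periodic orbits on the invariant curve

### 4.1. Location of the resonances

Let $k>0$. By item 2 of Lemma 2, each step contributes $1+o(1)$ to the integral $\int d\theta/(\omega T)$. By item 5, a full turn contributes $(1+o(1))A/\omega$.

Call a coprime pair $(Q,q)$ *admissible* if

$$q\le\delta L,\qquad (1+\varepsilon)\omega_0\le qA/Q\le(2-\varepsilon)\omega_0 .$$

For such a pair and any $\theta_0$, the difference $h^Q(\theta_0)-\theta_0-2\pi q$ is negative at $\omega=\omega_0$ and positive at $\omega=2\omega_0$. By item 3, its derivative in $\omega$ is positive. It therefore vanishes at a unique frequency

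$$\omega(\theta_0)=(1+o(1))\,qA/Q, \tag{10}$$

which is $C^1$ in $\theta_0$ and continuous in $\rho$.

Define $Q^*$ by $QQ^*\equiv-1\pmod q$, and let $\|\cdot\|$ denote the distance to the nearest integer. Call an admissible pair *regular* if

$$\|jQ^*/q\|\ge2\varepsilon j^{-3/2}\qquad\text{for }1\le j<q. \tag{11}$$

For each $j$, at most $2yq$ residues $Q^*$ satisfy $0<\|jQ^*/q\|<y$. Since $4\sum_j j^{-3/2}<11$, condition (11) holds for at least $\varphi(q)-11\varepsilon q$ of the residue classes of $Q$ coprime to $q$.

### 4.2. Spacing of the points

Number the points of the lifted periodic orbit in increasing order, so that $\theta_{n+Q}=\theta_n+2\pi$ and $h(\theta_n)=\theta_{n+q}$. Let $g_n=\theta_{n+1}-\theta_n$ be the gaps.

**Lemma 3.** *For a regular pair, any $\theta_0$, and $\rho=K\omega_0$,*

$$g_n=(1+O(\varepsilon))\,\omega T(\theta_n)/q . \tag{12}$$

*Proof.* Put $\Delta=\max|\log(g_{p+r}/g_p)|$, the maximum being over all $p$ and $0\le r\le q$. The $q$ gaps starting at $\theta_n$ add up to $\omega T(\theta_n)$. It therefore suffices to prove $\Delta\le\varepsilon$.

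*Step 1: an exact identity.* By the mean value theorem,

$$\psi_n:=\log(g_{n+q}/g_n)=\log h'(\xi_n),\qquad \xi_n\in(\theta_n,\theta_{n+1}).$$

The differences $\beta_n=\psi_{n+1}-\psi_n$ satisfy $|\beta_n|\le\int_{\xi_n}^{\xi_{n+1}}V\,d\theta$.

The sequence $w_n=\log(g_{n+1}/g_n)$ has zero sum over a period, and $w_{n+q}-w_n=\beta_n$. Summation by parts gives

$$w_p=\sum_{j=0}^{Q-1}\frac jQ\,\beta_{p+jq}=\sum_{n\bmod Q}\{(n-p)\alpha\}\,\beta_n,\qquad \alpha=\frac{Q^*}{q}+\frac1{qQ}.$$

Here braces denote the fractional part, and we used that the integer $Q\alpha$ is the inverse of $q$ modulo $Q$. Consequently,

$$\log\frac{g_{p+r}}{g_p}=\sum_{n\bmod Q}W_n\beta_n,\qquad W_n=\sum_{j=0}^{r-1}\{(n-p-j)\alpha\}\in[0,q]. \tag{13}$$

In particular, for any coprime pair,

$$\Delta\le q\int_0^{2\pi}V\,d\theta. \tag{14}$$

*Step 2: the weights vary slowly.* We use the Denjoy–Koksma inequality [13] for the sawtooth function. If $|\alpha-i/j|\le j^{-2}$ with $i,j$ coprime, then any $j$ consecutive terms of the sequence $\{y+n\alpha\}-\frac12$ have a sum of modulus at most $2$.

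Since $Q\ge2q$, condition (11) implies $\|j\alpha\|\ge\varepsilon j^{-3/2}$ for $1\le j<q$. Let $2\le l\le q$. Dirichlet's theorem gives a reduced fraction $i/j$ with $j<l^{3/5}$ and $|j\alpha-i|\le l^{-3/5}$. It follows that $j\ge\varepsilon^{2/3}l^{2/5}$.

Splitting $l$ consecutive terms into blocks of length $j$ bounds their sum by $2l/j+j/2\le3\varepsilon^{-2/3}l^{3/5}$. The same bound is trivial for $l=1$. The difference $W_{n+l}-W_n$ is a difference of two such sums. Splitting once more if $l>q$, we obtain

$$|W_{n+l}-W_n|\le C\varepsilon^{-2/3}l^{3/5}\qquad(1\le l\le2q). \tag{15}$$

*Step 3: a conditional estimate.* Suppose that $\Delta\le1$. Then the gaps in $U$ are at least $c\,\omega_0L/q$.

Cut the sum (13) into $k$ blocks, at the midpoints between the zeros of $m$. In the block of $\theta^*_i$, choose $n_i$ with $\theta_i^*\in[\xi_{n_i},\xi_{n_i+1})$ and replace $W_n$ by $W_n-W_{n_i}$. The sum of $\beta_n$ over a block telescopes, and $\psi_n=O(\omega_0)$ at the ends of the block. The replacement therefore costs $O(q\omega_0)$.

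Let $\theta\in[\xi_n,\xi_{n+1}]$ be at distance $y$ from $\theta_i^*$. If $y\le\omega_0L/(2\lambda)$, this distance is shorter than a step, so

$$|n-n_i|\le\min\Big(q+1,\ 2+\frac{Cqy}{\omega_0L}\Big),$$

and (15) applies. For larger $y$ we use $|W_n-W_{n_i}|\le q$. Thus

$$\Delta\le C\varepsilon^{-2/3}\int_0^\infty\Big(1+\frac{qy}{\omega_0L}\Big)^{3/5}\frac{\omega_0\,dy}{(\rho+y)^2}+Cq\int_{\omega_0L/(2\lambda)}^\infty\frac{\omega_0\,dy}{y^2}+Cq\omega_0 .$$

The right-hand side is at most $C\varepsilon^{-2/3}(K^{-1}+\delta^{3/5})$. For large $K$ and small $\delta$, this is at most $\varepsilon$.

*Step 4: continuation.* For every allowed $\rho$, we have shown that $\Delta\le1$ implies $\Delta\le\varepsilon$. At $\rho=L^2\omega_0$, (14) gives $\Delta\le Cq/L^2<1$. Decrease $\rho$ to $K\omega_0$, keeping $\theta_0$ fixed and adjusting $\omega$ as in Sect. 4.1. Since $\Delta$ changes continuously, it never exceeds $\varepsilon$. ∎

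### 4.3. Motion of the orbit with frequency

From now on $\rho=K\omega_0$. The first $Q$ images of a gap are disjoint, so Denjoy's distortion argument applies. For $j\le Q$, the logarithms of $(h^j)'(\theta_n)$ and of $g_{n+jq}/g_n$ differ by at most $\int V\le C/K$. By (12),

$$(h^j)'(\theta_n)=(1+O(\varepsilon))\,\frac{T(\theta_{n+jq})}{T(\theta_n)} .$$

The chain rule and items 2 and 3 of Lemma 2 now give

$$\partial_\omega h^j(\theta_0)=\sum_{l=1}^j(h^{j-l})'(\theta_{lq})\,\partial_\omega h(\theta_{(l-1)q})=(1+O(\varepsilon))\,j\,T(\theta_{jq}). \tag{16}$$

Let $\Lambda=(h^Q)'(\theta_0)=1+O(\varepsilon)$ be the multiplier of the orbit. Differentiating the periodicity condition, we get

$$\frac{d\omega}{d\theta_0}=\frac{1-\Lambda}{(1+O(\varepsilon))\,Q\,T(\theta_0)} . \tag{17}$$

The total derivative of $\theta_{jq}$ with respect to $\theta_0$ is $(h^j)'+\partial_\omega h^j\,d\omega/d\theta_0$. Hence, for all $n$,

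$$\frac{d\theta_n}{d\theta_0}=(1+O(\varepsilon))\,\frac{T(\theta_n)}{T(\theta_0)} . \tag{18}$$

## 5. Resonance regions: widths and total measure

### 5.1. Width of a single tongue

**Proposition.** *For every regular pair, the flow has a locked state of type $(Q,q)$ on an interval of frequencies located at $(1+o(1))qA/Q$, of length at least*

$$(1-O(\varepsilon))\,\frac{qA}{Q^2}\,\frac{\log(L/q)}{L}. \tag{19}$$

*Proof.* Put $g=\omega_0L/(\lambda q)$. By (12), the gaps in $U$ lie between $g/2$ and $3g$.

Let $\theta_0$ run through $[\theta_1^*,\theta_1^*+g/4]$. By (18), all orbit points in $U$ move to the right with velocity $1+O(\varepsilon)$. Each zero of $m$ is therefore met by the orbit at most once, and the left endpoint is such a meeting. Consequently there is a value $\theta_0=\bar\theta$ at which the orbit contains a zero, followed by an interval of length $g/(4k)$ without meetings.

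Take $\theta_0=\bar\theta+v$, with

$$2C_1\rho\le v\le g\,(q/L)^\varepsilon . \tag{20}$$

For small $\delta$, this range is nonempty and $v\le g/(8k)$. The nearest orbit point to the left of each zero is then at distance at least $g/(16k)$. The nearest point to the right of $\theta^*_i$ is at a distance $v_i\in[v/2,3g]$, and $v_i=(1+O(\varepsilon))v$ for at least one $i$. By item 4 of Lemma 2, the whole orbit lies in $|Y|>\rho$. It is thus an orbit of the original mapping (5).

Since the $\psi_n$ have zero sum over a period,

$$\log\Lambda=\sum_{n\bmod Q}\big(\log h'(\theta_n)-\psi_n\big).$$

For each zero, set aside the gap containing it and the next gap. All other gaps are at distance at least $g/(16k)$ from the zeros. Their total contribution is bounded by the integral of $V$ over them, which is $O(q/L)$.

At the left neighbor of a zero, $\log h'=O(\omega_0/g)=O(q/L)$. On each gap set aside, item 1 of Lemma 2 gives $|T(\theta_{n+1})-T(\theta_n)|\le C\log(L/q)$. So for these gaps

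$$\psi_n=\log\Big(1+\omega\,\frac{T(\theta_{n+1})-T(\theta_n)}{g_n}\Big)=O\Big(\frac qL\log\frac Lq\Big).$$

Only the right neighbors of the zeros remain. By item 4,

$$\log\Lambda=-\sum_{i=1}^k(1+O(1/K))\,\frac{\omega}{\lambda v_i}+O\Big(\frac qL\log\frac Lq\Big).$$

All $k$ leading terms have the same sign. By (20), $\omega/(\lambda v)\ge(q/L)^{1-\varepsilon}$. For small $\delta$, the error term is therefore at most $\varepsilon\omega/(\lambda v)$. We conclude that

$$0<\Lambda<1,\qquad 1-\Lambda\ge(1-O(\varepsilon))\,\frac{\omega}{\lambda v}.$$

The directions transverse to the invariant curve are contracted, so the orbit is exponentially stable.

Substituting into (17), and using (10) and $T(\theta_0)=(1+o(1))L/\lambda$, we obtain

$$\frac{d\omega}{dv}\ge(1-O(\varepsilon))\,\frac{qA}{Q^2L}\,\frac1v .$$

The integral of $dv/v$ over (20) equals $(1-\varepsilon)\log(L/q)-\log(2C_1K\lambda)$. For small $\delta$ this is at least $(1-2\varepsilon)\log(L/q)$, which proves (19). ∎

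### 5.2. Modulation that crosses the bifurcation

All intervals of the Proposition belong to one family of circle diffeomorphisms, that with $\rho=K\omega_0$. Different pairs have different rotation numbers $q/Q$, so the intervals are disjoint.

Fix $q$ and a residue class modulo $q$ that satisfies (11). Comparison with an integral shows that the sum of $qA/Q^2$ over the admissible $Q$ in this class is $(1-2\varepsilon+o(1))\,\omega_0/q$. Summing (19) and dividing by $\omega_0$, we find

$$\Phi_P\ge\frac{1-O(\varepsilon)}{L}\sum_{q\le P}\Big(\frac{\varphi(q)}q-11\varepsilon\Big)_{+}\log\frac Lq, \tag{21}$$

where $(\cdot)_+$ is the positive part.

We have $\varphi(q)/q\ge1-\sum_{p|q}1/p$, where $p$ runs over primes, and $\sum_p p^{-2}<\frac12$. Hence $\sum_{q\le n}\varphi(q)/q\ge n/2$ for every $n$. The weights $\log(L/q)$ are positive and decreasing, so summation by parts gives

$$\sum_{q\le P}\frac{\varphi(q)}q\log\frac Lq\ \ge\ \frac12\sum_{q\le P}\log\frac Lq\ \ge\ \frac P2\log\frac LP . \tag{22}$$

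By the first inequality, the term $11\varepsilon$ in (21) can be absorbed into the factor $1-O(\varepsilon)$. Renaming $\varepsilon$ gives (2). Taking $P=\lfloor\delta L\rfloor$ in (22) gives (3). Part (a) is proved.

### 5.3. Modulation that does not reach the bifurcation

Let $k=0$. We first check that every periodic orbit of (5) lies on the invariant curve. Let $R$ be the maximum of $|z|/|m(\theta)|$ on the orbit, and recall that $|Z^\pm|\le|Y|^\nu$. An iteration with $|Y|<\omega_0$ produces $|z|\le\omega_0$, and any other iteration changes $m$ by $o(1)$. Hence $R\le Cz_0^{\nu-1}(1+R)+o(1)$.

So $R$ is small, and $|Y|\asymp|m|$ by (4). The orbit avoids the modified layer and must lie on the attracting curve.

Now $V=C\omega_0$, and (14) gives $\Delta\le C$ for $q\le1/\omega_0$. The arguments of Sect. 4.3 then hold up to constant factors:

$$g_n\asymp\omega_0/q,\qquad \partial_\omega h^Q\asymp Q,\qquad |\log\Lambda|\le C\omega_0 .$$

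Every periodic orbit has a point in $[0,C\omega_0/q]$, and $|d\omega/d\theta_0|\le C\omega_0/Q$. The tongue of type $(Q,q)$ thus has measure at most $C\omega_0^2/(qQ)$. Only $Q\asymp q/\omega_0$ can occur. Summing over these $Q$ and over $q\le P$, and dividing by $\omega_0$, proves part (b). ∎

## 6. Discussion

### 6.1. Summary of results

The formulas of [4] describe the resonance $Q=q=1$, and our results do not contradict them. The conclusion that slow driving virtually cannot lock the oscillator, however, fails once the other resonances are counted.

The states with $q=1$ alone occupy a fraction of at least

$$(1-o(1))\,\frac{\log\log(1/\omega)}{\log(1/\omega)} .$$

The states with $q$ up to $\delta\log(1/\omega)$ occupy a fraction that does not tend to zero. The right-hand side of (2) contains no characteristic of the oscillator or of the waveform. These enter only through $\delta$ and through how small $\omega_0$ must be.

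For harmonic driving, the line $B=|\mu|$ on which the main tongue collapses is thus a threshold. Below it, locking with $q\le1/\omega$ occupies a fraction $O(\omega\log(1/\omega))$. Above it, locking has positive lower density.

We have not proved a matching upper bound for (2), and we have not evaluated $\delta$. The Theorem does not exclude other attractors coexisting with the locked states.

### 6.2. Spin-torque oscillator under slow modulation of current

The oscillator equations of [4] satisfy (A1), with the current as the parameter: they are symmetric, and the saddle does not move when the current changes. For the circuit parameter $\Omega_0=1.5$, the computations in [4] give a negative saddle quantity and a gluing bifurcation at $I_{\rm hom}\approx0.0056929$.

If these numerical findings and a nondegenerate splitting of the loops are granted, the Theorem applies to a weak modulation $I=I_0+I_1\cos\omega t$. Locking then has positive lower density at low frequencies whenever $I_1>|I_0-I_{\rm hom}|$. In each period of the force, the locked magnetization alternates between oscillations and rotations. The magnetoresistance is invariant under the symmetry, so it repeats after $q$ periods.

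### 6.3. Relevance for observations

The main resonance requires the orbit to pass exponentially close to the stable manifold of the saddle. The orbits constructed here stay at a distance of at least order $\omega$ from it. Their tongues are nevertheless narrow individually, of width about $\omega^2/q$ up to logarithmic factors. Resolving them requires a correspondingly stable driving frequency. The influence of noise is outside the present analysis.

## References

[1] A. Pikovsky, M. Rosenblum, J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences*, Cambridge University Press, 2001.

[2] J. Guckenheimer, Yu. Ilyashenko, The duck and the devil: canards on the staircase, Moscow Math. J. 1 (2001) 27.

[3] P. Gandhi, E. Knobloch, C. Beaume, Dynamics of phase slips in systems with time-periodic modulation, Phys. Rev. E 92 (2015) 062914.

[4] M. A. Zaks, A. Pikovsky, Frequency locking near the gluing bifurcation: Spin-torque oscillator under periodic modulation of current, arXiv:1511.05827.

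[5] V. S. Afraimovich, L. P. Shilnikov, The ring principle in problems of interaction between two self-oscillating systems, J. Appl. Math. Mech. 41 (1977) 632.

[6] S. V. Gonchenko, C. Simó, A. Vieiro, Richness of dynamics and global bifurcations in systems with a homoclinic figure-eight, Nonlinearity 26 (2013) 621.

[7] T.-L. Tsai, J. H. P. Dawes, Dynamics near a periodically-perturbed robust heteroclinic cycle, Physica D 262 (2013) 14.

[8] I. S. Labouriau, A. A. P. Rodrigues, Bifurcations from an attracting heteroclinic cycle under periodic forcing, arXiv:1809.04006.

[9] H. Takahasi, Q. Wang, Nonuniformly expanding 1D maps with logarithmic singularities, arXiv:1106.1707.

[10] A. I. Neishtadt, V. V. Sidorenko, D. V. Treschev, Stable periodic motions in the problem on passage through a separatrix, Chaos 7 (1997) 2.

[11] A. Neishtadt, C. Simó, D. Treschev, A. Vasiliev, Stability islands in domains of separatrix crossings in slow-fast Hamiltonian systems, arXiv:math/0611468.

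[12] M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[13] M. R. Herman, Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations, Publ. Math. IHÉS 49 (1979) 5.
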